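\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}

\begin{document}

\title[Einstein--Maxwell geometry of surface bundles]{Conformally almost K\"ahler, Einstein--Maxwell geometry of surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian solution of the Einstein--Maxwell equations whose self-dual field is a symplectic form is conformally almost K\"ahler. If the almost complex structure is integrable, one recovers the conformally K\"ahler, Einstein--Maxwell metrics studied by LeBrun and by Apostolov and Maschler, which include the K\"ahler surfaces of constant scalar curvature. We prove an existence theorem which requires no complex structure. Every surface bundle over a surface, with base and fibre of genus at least two and with arbitrary monodromy, has a finite cover, branched only along fibres, which carries a non-Einstein solution with symplectic self-dual field. If the monodromy factors through a free group, the cover can be taken unbranched. In particular, such solutions exist on closed symplectic $4$-manifolds which admit no complex structure. The proof starts from metrics which are almost Einstein and cancels all the obstructions to perturbing them by the stress tensor of a Maxwell field. This rests on a uniform infinitesimal Torelli theorem for differentials twisted by flat line bundles.
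\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symplectic Einstein--Maxwell metrics}
Let $(X,g)$ be an oriented Riemannian $4$-manifold. For a self-dual $2$-form $F^+$ and an anti-self-dual $2$-form $F^-$, the tensor $(F^+\circ F^-)_{ab}=F^+_{ac}F^-_b{}^c$ is symmetric and trace-free. It vanishes only where one of the two forms does, and it is divergence-free if both are closed. After a constant factor is absorbed into $F^-$, the Einstein--Maxwell equations with cosmological constant read
\begin{equation}\label{EM}
dF^+=dF^-=0,\qquad \Ric^g_0=F^+\circ F^-,\qquad s_g=\mathrm{const}.
\end{equation}

\begin{defn}
A solution $(g,F^+,F^-)$ of \eqref{EM} is \emph{symplectic} if $F^+$ vanishes nowhere.
\end{defn}

For a symplectic solution put $f=(|F^+|_g/\sqrt2)^{1/2}$. Then $f^2g$ is an almost K\"ahler metric with fundamental form $F^+$, and the Ricci tensor of $g$ is invariant under the corresponding almost complex structure $J$. If $J$ is integrable, $g$ is a conformally K\"ahler, Einstein--Maxwell metric in the sense of \cite{AM}. If moreover $f$ is constant, $g$ is a constant scalar curvature K\"ahler (cscK) metric. Thus \eqref{EM} extends the cscK equation to a determined elliptic problem which makes sense on any symplectic $4$-manifold.

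\subsection{Motivation and examples}
The integrable case is by now highly developed. LeBrun \cite{LeB1} gave a variational interpretation of \eqref{EM}, and showed that the smooth manifold underlying any compact complex surface of K\"ahler type admits solutions. He later found examples with $f$ non-constant \cite{LeB2}. Apostolov and Maschler \cite{AM} placed these in a momentum map framework, which led to the results of \cite{FO,VdS} and to the theory of weighted cscK metrics \cite{Lah}. Existence is now known to follow from coercivity of the weighted Mabuchi energy \cite{JP}, and the uniform Yau--Tian--Donaldson correspondence has been established for cscK metrics, see \cite{Tru}. The recent constructions of Einstein--Maxwell instantons \cite{I1,I2} also rely on complex geometry.

Little is known without integrability. An Einstein metric together with a self-dual harmonic form solves \eqref{EM} with $F^-=0$, but we know of no earlier construction of non-Einstein symplectic solutions on a closed manifold which is not a complex surface. One might even suspect that there are none. When $f$ is constant, one has an almost K\"ahler metric with $J$-invariant Ricci tensor. Whether $J$ must then be integrable on a closed $4$-manifold is a question going back to Blair and Ianus \cite{BI}, which contains the $4$-dimensional Goldberg conjecture; see \cite{AD}.

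Surface bundles over surfaces are a natural test. Throughout, a \emph{surface bundle} is a smooth oriented bundle $\pi\colon M\to B$ whose base $B$ and fibre $\Sigma$ are closed connected oriented surfaces of genus at least $2$. Its total space is always symplectic. When $\pi$ is a holomorphic submersion, Fine \cite{Fine} constructed cscK metrics on $M$, but this hypothesis severely restricts the monodromy.

\subsection{Outline of the main results}
Our main result is Theorem~\ref{main}. It states that \emph{every} surface bundle carries a non-Einstein symplectic solution of \eqref{EM} after a branched base change and a finite unbranched cover. The conformal factor $f$ can be made arbitrarily close to $1$.

In Section~\ref{s:further} we remove the branching when the monodromy factors through a free group (Theorem~\ref{free}). Every finitely generated subgroup of the mapping class group is the monodromy group of such a bundle. We also show that if $M$ has signature zero and infinite monodromy, then the resulting manifolds admit no complex structure (Corollary~\ref{noncomplex}). So the conformal analogue of the Blair--Ianus question has a negative answer.

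The proof has three parts. In Section~\ref{s:perturb} we show that an almost Einstein metric can be perturbed to a solution of \eqref{EM}, provided that the tensors $F^+\circ\psi$, with $F^+$ fixed and $\psi$ anti-self-dual and harmonic, detect the approximate kernel of the linearized Einstein operator (Theorem~\ref{perturb}). In Section~\ref{s:approx} we construct almost Einstein metrics, locally close to a product of two hyperbolic planes, by branching the base at many points. Their approximate kernel has unbounded dimension. It consists of quadratic differentials on the base and slowly varying quadratic differentials on the fibres. In Section~\ref{s:twisted} we write differentials of both kinds as sums of products of twisted holomorphic $1$-forms, with uniform bounds. These parts are combined in Section~\ref{s:existence}.

Several ingredients have well-known antecedents. Einstein metrics were obtained by perturbation on branched covers of hyperbolic manifolds by Fine and Premoselli \cite{FP}, in a situation with no cokernel. The idea of enlarging the topology to gain parameters which cancel a cokernel goes back to Taubes \cite{Taubes}. Section~\ref{s:twisted} is in the spirit of infinitesimal Torelli theorems for abelian covers \cite{Par} and of Skoda's division theorem \cite{Sko}.

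\section{A perturbation theorem}\label{s:perturb}

We follow the conventions of \cite{Besse}, and write $\|\cdot\|$ for the $L^2$ norm. Let $L=\nabla^*\nabla-2\mathring R$ be the Einstein operator on symmetric $2$-tensors, and let $\mathcal H^-$ be the space of anti-self-dual harmonic forms.

A sequence of closed Riemannian manifolds has \emph{uniformly bounded geometry} if the injectivity radii are bounded below and each covariant derivative of the curvature is bounded. The constants in the Sobolev embeddings, the multiplication theorems and the elliptic estimates on the spaces $H^s$ are then uniform. The letters $c,C$ always denote positive constants independent of the index $n$ of the sequence.

\begin{thm}\label{perturb}
Let $(X_n,g_n)$ be closed oriented $4$-manifolds with uniformly bounded geometry. Let $F_n$ be closed self-dual forms which are bounded in $C^6$, and let $V_n\subsetneq\mathcal H^-(X_n,g_n)$ be linear subspaces. Suppose that $\|\Ric^{g_n}+g_n\|_{H^4}\to0$, and that
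\begin{equation}\label{detect}
\|Lt\|+\sup_{\psi\in V_n,\ \|\psi\|\le1}\big|\ip{t,F_n\circ\psi}_{L^2}\big|\ \ge\ c\|t\|
\end{equation}
for all smooth symmetric $2$-tensors $t$. Then for large $n$ there is a smooth solution $(g,F^+,F^-)$ of \eqref{EM} on $X_n$ with $s_g=-4$ and $F^-\not\equiv0$, such that
\[
\|g-g_n\|_{H^6}+\|F^+-F_n\|_{H^6}+\|F^-\|_{H^6}\to0 .
\]
\end{thm}

\begin{proof}
We first solve the Maxwell equations for $g=g_n+k$, with $k$ small in $H^6$. Let $\Pi$ be the $g_n$-orthogonal projection onto the exact $2$-forms. It commutes with the Hodge Laplacian $\Delta$, and the $H^6$ norm is uniformly equivalent to $\|(1+\Delta)^3\cdot\|$. Hence $\Pi$ is uniformly bounded on $H^6$; no spectral gap is needed.

Put $q_k=*_{g_n}*_g-1$. If $\eta$ is $g_n$-harmonic and $e$ is exact, then $\eta+e$ is $g$-harmonic exactly when $\Pi(1+q_k)(\eta+e)=0$. The $g$-harmonic representative of $[\eta]$ is therefore
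\[
H_k\eta=\eta-(1+\Pi q_k)^{-1}\Pi(q_k\eta).
\]
For $\psi\in\mathcal H^-$ define the closed forms
\[
F^+(k)=\tfrac12(1+*_g)H_kF_n,\qquad F^-(k,\psi)=\tfrac12(1-*_g)H_k\psi .
\]
We have $\|\psi\|_{H^6}\le C\|\psi\|$. Thus $F^+(k)-F_n$ and $F^-(k,\psi)$ are smooth $H^6$-valued functions of $(k,\psi)$, with uniformly bounded derivatives on a ball of fixed radius in $H^6\oplus\mathcal H^-$.

Let $\mathcal B_g=\delta_g+\frac12d\tr_g$ be the Bianchi operator, and consider
\[
\mathcal E(k,\psi)=\Ric^g+g+\delta_g^*\mathcal B_{g_n}k-F^+(k)\circ_gF^-(k,\psi)\in H^4 .
\]
Its second derivative is uniformly bounded on the same ball, and $\mathcal E(0,0)\to0$. By \cite[1.174]{Besse}, its first derivative at the origin differs by $o(1)$ in operator norm from
\[
\mathcal D(k,\psi)=\tfrac12Lk-F_n\circ\psi .
\]

Define $T\colon V_n\to L^2$ by $T\psi=F_n\circ\psi$. By \eqref{detect}, the self-adjoint operator $\frac14L^2+TT^*$ is bounded below by a uniform positive constant. Given $e\in H^4$, set
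\[
t=(\tfrac14L^2+TT^*)^{-1}e,\qquad k=\tfrac12Lt,\qquad \psi=-T^*t .
\]
Then $\mathcal D(k,\psi)=e$ and $\|k\|^2+\|\psi\|^2=\ip{e,t}_{L^2}\le C\|e\|^2$. Elliptic estimates give $\|k\|_{H^6}\le C\|e\|_{H^4}$. So $\mathcal D\colon H^6\oplus V_n\to H^4$ has a uniformly bounded right inverse.

Choose $\psi_*\in\mathcal H^-$ orthogonal to $V_n$ with $\|\psi_*\|=1/n$. Then $\mathcal E(0,\psi_*)\to0$, and the contraction principle gives a zero $(k,\psi)$ of $\mathcal E$ with $\psi\in\psi_*+V_n$ and $\|k\|_{H^6}+\|\psi\|\to0$. The equations for $k$ and $F^\pm$ are elliptic, so the solution is smooth.

Apply $\mathcal B_g$ to $\mathcal E=0$. It annihilates $\Ric^g+g$ and $F^+\circ_gF^-$. Hence $b=\mathcal B_{g_n}k$ satisfies
\[
0=2\mathcal B_g\delta_g^*b=(\nabla^*\nabla-\Ric^g)b .
\]
Since $\Ric^g<0$ for large $n$, we get $b=0$. Thus $\Ric^g+g=F^+\circ F^-$, which is \eqref{EM} with $s_g=-4$. Finally, $\int H_k\psi\wedge H_k\psi=-\|\psi\|^2<0$, so $F^-\not\equiv0$.
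\end{proof}

\section{Products of twisted differentials}\label{s:twisted}

\subsection{Preliminary covers}
Let $\pi\colon M\to B$ be a surface bundle with fibre $\Sigma$ of genus $h$.

\begin{lemma}\label{extend}
Let $p$ be a prime and $G=H_1(\Sigma;\Z/p)$. After a finite unbranched base change, the natural map $\pi_1\Sigma\to G$ extends to a homomorphism $\varphi\colon\pi_1M\to G$.
\end{lemma}

\begin{proof}
The kernel of $\pi_1\Sigma\to G$ is normal in $\pi_1M$, and the quotient is an extension of $\pi_1B$ by $G$. On a finite cover of $B$ this extension is central. Its class in $H^2(B;G)\cong G$ is killed by a further cover of degree $p$, and the extension is then a direct product.
\end{proof}

We apply the lemma once with $p=2$ and pass to the cover defined by $\ker\varphi$. This allows us to assume from now on that $h\ge3$. We fix a smooth family $\gamma^{\ver}$ of metrics of curvature $-1$ on the fibres $\Sigma_x$, $x\in B$, and write $K$ for their canonical bundles.

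For an odd prime $p$, and $\varphi$ as in Lemma~\ref{extend}, each character $\theta\in\hat G$ defines a flat Hermitian line bundle $E_\theta$ on $M$, with holonomy $\theta\circ\varphi$. If $\theta\neq1$, the spaces $H^0(\Sigma_x,K\otimes E_\theta)$ form a smooth vector bundle $\mathcal V_\theta\to B$ of rank $h-1$. Let $I\subset\hat G\setminus\{1\}$ contain exactly one element of each pair $\{\theta,\theta^{-1}\}$.

\subsection{Differentials on the fibres}

\begin{prop}\label{fibre}
If $p$ is large enough, then after the base change of Lemma~\ref{extend} there are smooth sections $\beta_\theta$ of $\mathcal V_\theta$, $\theta\in I$, such that for every $x\in B$ we have $\int_{\Sigma_x}|\beta_\theta|^2=1$ and
\begin{equation}\label{span}
\sum_{\theta\in I}\beta_\theta(x)\cdot H^0(\Sigma_x,K\otimes E_\theta^{-1})=H^0(\Sigma_x,K^2).
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ in the original base. The space $H^0(\Sigma_x,K^2)$ has a basis of differentials with simple zeros. Split the divisor of such a differential as $D+D'$, with both parts of degree $2h-2$. Then $\mathcal O(D)\otimes K^{-1}$ has degree zero, so it is the flat bundle of a unitary character $\chi$ of $\pi_1\Sigma$. Exchanging a point of $D$ with a point of $D'$ if necessary, we may assume $\chi\ne1$. We obtain non-trivial characters $\chi_1,\dots,\chi_{3h-3}$ and sections
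\[
\beta_i\in H^0(K\otimes\chi_i),\qquad \beta_i'\in H^0(K\otimes\chi_i^{-1})
\]
whose products $\beta_i\beta_i'$ form a basis of $H^0(K^2)$. Call a family of non-trivial characters with this property \emph{good at $x$}.

The spaces of sections involved have constant dimension $h-1$, so goodness is an open condition on $(x,\chi_1,\dots,\chi_{3h-3})$. Hence $B$ is covered by finitely many trivializing open sets, over each of which the $\chi_i$ may be chosen freely in fixed non-empty open subsets of $\operatorname{Hom}(\pi_1\Sigma,U(1))$. For large $p$, each of these finitely many subsets contains more than $12h$ characters of order $p$. So at every $x$ there are two good families of characters of order $p$ whose $6h-6$ members are distinct up to inversion. This property survives a base change. Interchanging $\beta_i$ and $\beta_i'$ where necessary, we may take all the members in $I$.

Let $Z$ be the subset of the total space of $\bigoplus_{\theta\in I}\mathcal V_\theta$ where \eqref{span} fails. Locally over $B$, extend the $\beta_i'$ to smooth sections. Each of the two good families then gives a function $\det(\beta_{\chi_i}\beta_i')$ which vanishes on $Z$. These two functions $P,P'$ are smooth in $x$, and for each $x$ they are non-zero complex polynomials in disjoint sets of fibre variables.

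At a zero of $P$, some partial derivative of $P$ in the fibre variables, possibly of order zero, vanishes and has non-zero fibre differential. The same holds for $P'$. Therefore $Z$ lies in a countable union of submanifolds of real codimension $4$. The loci $\beta_\theta=0$ have real codimension $2h-2\ge4$. Since $\dim B=2$, a generic smooth section avoids all these sets, and we may normalize its components.
\end{proof}

We fix such a prime $p\ge5$, together with $\varphi$, $I$ and the $\beta_\theta$. After one more unbranched base change, to which we pull back all these data, we may assume that $p-1$ divides $\chi(B)$.

\subsection{A model orbifold}
For $\theta\in\hat G$ and $v\in G$, define the weight $w_\theta(v)\in[0,1)$ by $\theta(v)=e^{2\pi iw_\theta(v)}$. Fix $\theta_1,\theta_2\in I$ which are linearly independent over $\Z/p$, and put
\[
S=\big\{v\in G:\ w_{\theta_1}(v)=1/p,\ \ w_{\theta_2}(v)\in\{1/p,\,2/p\}\big\}.
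\]
This set generates $G$ and does not contain $0$.

Let $\mathbb T=\C/\Z[i]$, and choose a set $P$ of $N=p|S|+1$ points in the open unit square. Label the points $y\in P$ by elements $v_y\in S$, using each element $p$ times and one element $v_*$ once more. Label the origin by $v_0=-v_*$. The labels then sum to zero.

Let $O$ be the orbifold with underlying surface $\mathbb T$ and cone points of order $p$ at $P\cup\{0\}$, with its hyperbolic metric. Choose a homomorphism $\varphi_O\colon\pi_1^{\rm orb}O\to G$ sending a small loop around each cone point $y$ to $v_y$. Let $R_\theta$ be the flat Hermitian orbifold line bundle with holonomy $\theta\circ\varphi_O$. We orient all the loops in the same sense, chosen so that near $y$ the holomorphic $R_\theta$-valued $1$-forms are
\[
z^{-w_\theta(v_y)}\,u(z)\,dz,\qquad u\text{ holomorphic},
\]
in a multivalued flat frame. Here $z$ is a coordinate on $\mathbb T$ centred at $y$.

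These forms are the sections of a line bundle on $\mathbb T$ of degree $\sum_yw_\theta(v_y)$. The degree is at least $1$ for every $\theta\neq1$, and it equals $|S|+1\ge2$ for $\theta_1$, in which case the bundle has no base points. We can therefore choose non-zero holomorphic $R_\theta$-valued $1$-forms $\alpha_\theta$, $\theta\in I$, with the following two properties:
\begin{enumerate}
\item[(a)] the mean of $|\alpha_\theta|^2$ over $O$ is $1$;
\item[(b)] as a section of the above line bundle, $\alpha_{\theta_1}$ vanishes neither at $0$ nor at a zero of $\alpha_{\theta_2}$.
\end{enumerate}
Since $w_{\theta_1}(v_0)=1-1/p$, near $0$ the form $\alpha_{\theta_1}$ is a non-vanishing multiple of $d\zeta$, where $\zeta=z^{1/p}$ is the orbifold coordinate.

\subsection{Differentials on the base}\label{s:base}
Over a surface of positive genus, any branching data with even total ramification are realized by a connected cover \cite{EKS}. As $p-1$ divides $\chi(B)$, there is thus a branched cover $\sigma\colon B\to\mathbb T$, branched only over $0$, all of whose ramification points have index $p$. Give $B$ the complex structure for which $\sigma$ is holomorphic.

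Let $\sigma_n$ be $\sigma$ followed by multiplication by $n$ on $\mathbb T$. Let $B_n$ be the orbifold with underlying surface $B$ and with cone points of order $p$ at those points of $\sigma_n^{-1}(P\cup\{0\})$ where $\sigma_n$ is unramified. Then $\sigma_n\colon B_n\to O$ is an orbifold covering. By pull-back, $B_n$ acquires a hyperbolic metric $\gamma_n$, a homomorphism $\varphi_n\colon\pi_1^{\rm orb}B_n\to G$, and bundles and forms which we still call $R_\theta$ and $\alpha_\theta$.

The components of the preimage of the open unit square will be called \emph{cells}. They tile $B_n$, and each is isometric to one fixed orbifold with Lipschitz boundary. So on every cell $U$ we have
\begin{align}
\int_U|u-\bar u|&\le C\int_U|du| &&\text{for functions $u$ with mean $\bar u$},\label{P1}\\
\int_U|u|^2&\le C\int_U|\nabla u|^2 &&\text{for sections $u$ of $R_\theta$, }\theta\ne1.\label{P2}
\end{align}
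The second inequality holds because $S$ generates $G$, so that $R_\theta$ has no non-zero parallel section over a cell.

\begin{prop}\label{division}
Every holomorphic quadratic differential $Q$ on the orbifold $B_n$ can be written as
\[
Q=\alpha_{\theta_1}b_1+\alpha_{\theta_2}b_2,
\]
where $b_j$ is a holomorphic $R_{\theta_j}^{-1}$-valued $1$-form with $\|b_j\|\le C\|Q\|$.
\end{prop}

\begin{proof}
Let $O^\circ$ be obtained from $O$ by forgetting the cone points in $P$, and let $B_n^\circ\to O^\circ$ be the corresponding orbifold covering. The canonical bundle of $O^\circ$ has degree $\kappa=1-1/p$.

The holomorphic $1$-forms on $O$ with values in $R_{\theta_j}$, respectively $R_{\theta_j}^{-1}$, are the sections of orbifold line bundles $A_j$, respectively $A_j'$, on $O^\circ$. The holomorphic quadratic differentials on $O$ are the sections of $\mathcal K=K_{O^\circ}^2(P)$. The same descriptions hold on $B_n^\circ$ for the pulled back bundles. Since the weights of $\theta_j$ are non-zero on $P$, we have
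\[
A_j\otimes A_j'=\mathcal K,\qquad \deg A_j=\kappa+\sum_{y\in P}w_{\theta_j}(v_y).
\]
By (b) and the sentence following it, $\alpha_{\theta_1}$ and $\alpha_{\theta_2}$ have no common zero as orbifold sections on $O^\circ$. This gives the exact Koszul sequence
\[
0\to\mathcal N\to A_1'\oplus A_2'\xrightarrow{(\alpha_{\theta_1},\,\alpha_{\theta_2})}\mathcal K\to0,\qquad \mathcal N=\mathcal K\otimes A_1^{-1}\otimes A_2^{-1}.
\]
Our choice of weights gives
\[
\deg\mathcal N-\kappa\ \ge\ N(1-3/p)-1\ >\ 0 .
\]

Choose a smooth orbifold metric on $O^\circ$ and Hermitian metrics on these bundles such that $\mathcal N\otimes K_{O^\circ}^{-1}$ has positive curvature. Choose also a smooth splitting $s\colon\mathcal K\to A_1'\oplus A_2'$, and pull everything back to $B_n^\circ$. The form $\bar\partial(sQ)=(\bar\partial s)Q$ takes values in $\mathcal N$ and is bounded pointwise by $C|Q|$. The Kodaira--H\"ormander estimate \cite{Hor}, whose constant depends only on the lower bound for the curvature, gives a section $u$ of $\mathcal N$ with $\bar\partial u=\bar\partial(sQ)$ and $\|u\|\le C\|Q\|$. Put $(b_1,b_2)=sQ-u$.

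It remains to compare the auxiliary norms with the hyperbolic ones. They are uniformly equivalent outside fixed small discs around the preimages of $P$. For a holomorphic section, either $L^2$ norm on such a disc is bounded by the $L^2$ norm on a surrounding annulus, by the maximum principle. So the estimate also holds in the hyperbolic norms.
\end{proof}

\section{Approximate solutions}\label{s:approx}

\subsection{The metrics}
For a horizontal distribution on $M$ and a vector field $\xi$ on $B$, let $\dot\gamma(\xi)$ be the Lie derivative of $\gamma^{\ver}$ along the horizontal lift of $\xi$. A variation of hyperbolic metrics on $\Sigma$ is the sum of a trace-free, divergence-free tensor and the Lie derivative along a unique vector field \cite{FT}. So there is a unique horizontal distribution for which $\dot\gamma(\xi)$ is always trace-free and divergence-free on the fibres. We use this one.

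Let $M_n\to B_n$ be the pull-back of $M$ under the identity map $B_n\to B$. It is an orbifold, which we equip with the metric and the self-dual form
\[
g_n=\pi^*\gamma_n+\gamma^{\ver},\qquad \Omega_n=\pi^*\vol_{\gamma_n}+\vol_{\gamma^{\ver}} .
\]
Vertical tensors are always extended by zero on the horizontal distribution. Let $J_n$ be the almost complex structure determined by $g_n$ and $\Omega_n$.

Let $X_n\to M_n$ be the $G$-cover defined by $\varphi+\varphi_n\circ\pi_*$. This homomorphism is injective on the local groups, so $X_n$ is a closed manifold. Complex tensors on $X_n$ decompose under $G$ into tensors on $M_n$ with values in the flat bundles
\[
\mathcal L_\theta=E_\theta\otimes\pi^*R_\theta,\qquad\theta\in\hat G .
\]
We call a tensor \emph{twisted} if its $G$-invariant part is zero. We divide integrals over $X_n$ by $|G|$, so that they agree with integrals over $M_n$.

\begin{lemma}\label{geometry}
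The manifolds $(X_n,g_n)$ have uniformly bounded geometry, and the following statements hold for every $s$ as $n\to\infty$.
\begin{enumerate}
\item[\rm(i)] Over each cell $U$, the orbifold $M_n$ can be identified with a product $U\times\Sigma_x$ so that $g_n$ differs from the product metric by $o(1)$ in $C^s$, uniformly in $U$.
\item[\rm(ii)] Balls of radius $R$ in $B_n$ have area at most $C(1+R)^2$.
\item[\rm(iii)] $\|\Ric^{g_n}+g_n\|_{H^s}\to0$.
\item[\rm(iv)] There are closed self-dual forms $\omega_n$ with $\|\omega_n-\Omega_n\|_{C^s}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flat coordinate of $\mathbb T$ is smooth in the orbifold charts of $O$. Hence
\[
n^2\sigma^*|dz|^2=\sigma_n^*|dz|^2\le C\gamma_n .
\]
A $\gamma_n$-ball of radius $R$ thus lies in a ball of radius $CR/n$ for the fixed flat cone metric $\sigma^*|dz|^2$. Such a ball meets at most $C(1+R)^2$ cells, which proves (ii).

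Fix a smooth conformal metric $\gamma_0$ on $B$. Let $u_n\colon\mathbb H^2\to B$ be the holomorphic map given by the universal covering of $B_n$. Let $r_n(y)^2$ be the integral of $u_n^*\vol_{\gamma_0}$ over the unit disc centred at $y$. The function $r_n$ descends to $B_n$. The images of discs of fixed radius have diameter tending to zero, so Cauchy's estimates and Fubini's theorem give
\begin{equation}\label{rn}
|\nabla^ju_n|\le C_jr_n\quad(j\ge1),\qquad \sup r_n\to0,\qquad \int_{B_n}r_n^2\le C .
\end{equation}
In particular $\|r_n^2\|\to0$. Since $\gamma^{\ver}$ and the horizontal distribution are fixed smooth objects on $M$, local trivializations of $M$ now give (i), and likewise over unit balls in $B_n$. So the curvature and its derivatives are bounded, and unit balls in $X_n$ have volume bounded below. This implies bounded geometry.

For (iii), write $\gamma_0=\lambda_n\gamma_n$. Then $\lambda_n$ and all its derivatives are $O(r_n^2)$. We use the formulae for the Ricci tensor of a Riemannian submersion \cite[9.36]{Besse}. The fibres are minimal, their second fundamental form $-\frac12\dot\gamma$ is $O(r_n)$, and the integrability tensor of the horizontal distribution is $O(r_n^2)$. Up to terms which are $O(r_n^2)$ with all derivatives, $\Ric^{g_n}+g_n$ therefore consists of two terms linear in $\dot\gamma$. The first is its fibrewise divergence, which vanishes. The second is its divergence as a tensor-valued $1$-form on the base. In dimension two this is conformally covariant, so it equals $\lambda_n$ times a fixed tensor on $M$. Thus $\Ric^{g_n}+g_n$ and its derivatives are $O(r_n^2)$, which proves (iii).

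For (iv), consider the metric connection on the vertical tangent bundle of $M$ which is the Levi-Civita connection along the fibres, and the Lie derivative plus $\frac12\dot\gamma$ in horizontal directions. Its curvature, with the appropriate sign, is a closed form $\varpi$ which restricts to the area form of each fibre. Up to sign, the mixed component of $\varpi$ is $\frac12*(\operatorname{div}\dot\gamma-d\tr\dot\gamma)$, which vanishes; compare \cite{Wol}. Hence the closed form $\omega_n'=\pi^*\vol_{\gamma_n}+\varpi$ differs from $\Omega_n$ by a fixed function times $\lambda_n\pi^*\vol_{\gamma_n}$. This difference tends to zero in every $H^s$.

Let $\omega_n$ be the projection of $\omega_n'$ onto the self-dual harmonic forms. The self-dual and anti-self-dual parts of an exact form have the same norm, so
\[
\|\Delta^j(\omega_n'-\omega_n)\|^2\le2\|\Delta^j(\omega_n')^-\|^2\to0
\]
for every $j\ge0$. Now (iv) follows from the Sobolev embedding.
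\end{proof}

\subsection{Spectral estimates}
We use the connection on $TX_n$ which is the sum of the pulled back Levi-Civita connection of $\gamma_n$ and the above connection on the vertical bundle. It differs from the Levi-Civita connection of $g_n$ by $o(1)$ in every $C^s$. Let $\nabla^{\hor},\nabla^{\ver}$ be the corresponding horizontal and vertical derivatives, and $\delta^{\hor},\delta^{\ver}$ the partial divergences.

If $u$ is a twisted tensor, then
\begin{equation}\label{gap}
\begin{aligned}
\|u\|&\le C\|\nabla^{\ver}u\| &&\text{if $u$ is horizontal},\\
\|u\|&\le C\|\nabla^{\hor}u\|+o(1)\|u\|_{H^1} &&\text{if $u$ is vertical}.
\end{aligned}
\end{equation}
The first inequality holds because $E_\theta$, for $\theta\neq1$, has no parallel section on any fibre, and the fibres form a compact family. The second follows from \eqref{P2} and Lemma~\ref{geometry}(i) by summing over the cells.

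On a closed hyperbolic surface, a $1$-form $a$ and a trace-free symmetric tensor $q$ satisfy
\begin{equation}\label{surface}
\|\nabla a\|^2=\|da\|^2+\|\delta a\|^2+\|a\|^2,\qquad \|\nabla q\|^2=2\|\delta q\|^2+2\|q\|^2 .
\end{equation}
These identities are proved by integrating by parts and commuting two derivatives. On $X_n$ they therefore hold in the horizontal and in the vertical variables separately, with an error of $o(1)$ times the square of the $H^1$ norm.

For a symmetric $2$-tensor $t$ on $X_n$, let $q$ be the trace-free part of its horizontal block, and let $\mu$ be the trace-free part of its vertical block.

\begin{lemma}\label{einstein}
For every symmetric $2$-tensor $t$,
\begin{align*}
\ip{Lt,t}_{L^2}\ \ge\ &2\|\delta^{\hor}q\|^2+\|\nabla^{\ver}q\|^2+2\|\delta^{\ver}\mu\|^2+\|\nabla^{\hor}\mu\|^2\\
&+2\|t-q-\mu\|^2-o(1)\|t\|^2_{H^1}.
\end{align*}
\end{lemma}

\begin{proof}
On $\mathbb H^2\times\mathbb H^2$ the operator $\mathring R$ acts as $1$ on $q$ and $\mu$, as $-1$ on the trace parts of the two blocks, and as $0$ on the mixed block. On $X_n$ this holds up to $o(1)$. Apply the second identity in \eqref{surface} to $q$ in the horizontal variables and to $\mu$ in the vertical variables. Apply the first to the mixed block in both sets of variables.
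\end{proof}

Let $\mathsf P$ denote the orthogonal projection onto the harmonic $2$-forms on $X_n$.

\begin{lemma}\label{hodge}
For large $n$, every twisted $2$-form $\eta$ which is self-dual or anti-self-dual satisfies
\[
\|\eta-\mathsf P\eta\|\le C\|d\eta\|,\qquad \|\eta-\mathsf P\eta\|_{C^s}\le C_s\|d\eta\|_{C^{s+1}} .
\]
\end{lemma}

\begin{proof}
Let $a=a^{\hor}+a^{\ver}$ be a twisted $1$-form. Bochner's formula and \eqref{surface} give
\[
\ip{\Delta a,a}_{L^2}\ge\|\nabla^{\ver}a^{\hor}\|^2+\|\nabla^{\hor}a^{\ver}\|^2-o(1)\|a\|_{H^1}^2 .
\]
Also $\|a\|_{H^1}^2\le C(\ip{\Delta a,a}_{L^2}+\|a\|^2)$. With \eqref{gap}, this shows that $\Delta\ge c$ on twisted $1$-forms. By the Hodge decomposition, $\eta-\mathsf P\eta=da\pm*da$ with $a=\Delta^{-1}\delta\eta$. The first estimate follows.

For the second, fix $y\in B_n$ and a constant $\tau>0$ with $\tau^2<c$. Let $\rho=\exp(-\tau\operatorname{dist}(y,\cdot))$, pulled back to $X_n$. The form $\rho a$ is twisted, so
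\[
\ip{\rho\Delta a,\rho a}_{L^2}=\ip{\Delta(\rho a),\rho a}_{L^2}-\big\||d\rho|\,a\big\|^2\ge(c-\tau^2)\|\rho a\|^2 .
\]
By Lemma~\ref{geometry}(ii) we have $\|\rho\|\le C$. Hence $\|\rho a\|\le C\sup|\delta\eta|$. As $y$ is arbitrary, interior elliptic estimates complete the proof.
\end{proof}

\section{Existence of Einstein--Maxwell metrics}\label{s:existence}

\subsection{The self-dual field}
Fix smooth connections on the bundles $\mathcal V_\theta\to B$ and on the bundle $\mathcal Q\to B$ with fibres $H^0(\Sigma_x,K^2)$, and pull them back to $B_n$.

Let $a$ be a holomorphic $1$-form on $B_n$ with values in some $R_\theta$, and let $b$ be a section of some $\mathcal V_{\theta'}$ over $B_n$, viewed as a vertical $1$-form. The form $a$ is closed and $b$ is closed on each fibre. Hence, by \eqref{rn},
\begin{equation}\label{almostclosed}
|d(a\wedge b)|+|d(a\wedge\bar b)|\le C|a|\,\big(|\nabla b|+r_n|b|\big),
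\end{equation}
where the norms of $b$ and $\nabla b$ are taken in the finite rank bundle $\mathcal V_{\theta'}$. The form $a\wedge b$ has type $(2,0)$ for $J_n$, so it is self-dual. The form $a\wedge\bar b$ is primitive of type $(1,1)$, so it is anti-self-dual.

Each $\alpha_\theta\wedge\beta_\theta$ has values in $\mathcal L_\theta$, and so defines a complex $2$-form on $X_n$. Put
\[
\eta_n=\sum_{\theta\in I}\Re(\alpha_\theta\wedge\beta_\theta).
\]
This form is twisted and self-dual. The $\alpha_\theta$ come from $O$ and the $\beta_\theta$ are fixed on $M$. So, by \eqref{rn}, $\eta_n$ is bounded and $d\eta_n\to0$ in every $C^s$. For a fixed $\epsilon>0$ define the closed self-dual form
\[
F_n=\omega_n+\epsilon\,\mathsf P\eta_n .
\]
Lemmas~\ref{geometry}(iv) and~\ref{hodge} give
\begin{equation}\label{Fn}
F_n=\Omega_n+\epsilon\eta_n+o(1)\quad\text{in every }C^s .
\end{equation}

Let $V_n$ be the space of twisted anti-self-dual harmonic forms. The fibre class of $M$ is non-zero in real homology and has square zero, so $b_-(M)>0$. Hence $X_n$ has non-zero invariant anti-self-dual harmonic forms, and $V_n\ne\mathcal H^-$.

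\subsection{The main estimate}

\begin{prop}\label{torelli}
For each fixed $\epsilon>0$, the inequality \eqref{detect} holds for all large $n$, with a constant independent of $n$.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, there are tensors $t=t_n$ with
\begin{equation}\label{contra}
\|t\|=1,\qquad\|Lt\|\to0,\qquad\sup_{\psi\in V_n,\ \|\psi\|\le1}|\ip{t,F_n\circ\psi}_{L^2}|\to0 .
\end{equation}

\smallskip\noindent
{\bf Step 1: the shape of $t$.} The tensors $t$ are bounded in $H^1$. By Lemma~\ref{einstein}, each of
\[
\delta^{\hor}q,\quad\nabla^{\ver}q,\quad\delta^{\ver}\mu,\quad\nabla^{\hor}\mu,\quad t-q-\mu
\]
tends to zero in $L^2$. By \eqref{gap}, so do the twisted parts of $q$ and $\mu$. We replace $q$ and $\mu$ by their $G$-averages, which are tensors on $M_n$ with the same properties.

On a closed hyperbolic surface or orbifold, any trace-free symmetric tensor $q'$ is the orthogonal sum of the real part of a holomorphic quadratic differential and a tensor $(\delta^*Y)_0$. We have
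\[
\ip{\delta q',Y}_{L^2}=\|(\delta^*Y)_0\|^2=\tfrac12\big(\|\nabla Y\|^2+\|Y\|^2\big).
\]
So the second summand has norm at most $\sqrt2\,\|\delta q'\|$.

Let $\bar q$ be the fibrewise mean of $q$, a tensor on $B_n$. The Poincar\'e inequality on the fibres gives $\|q-\bar q\|\to0$. Horizontal flows preserve the area forms of the fibres, so $\delta\bar q$ is the mean of $\delta^{\hor}q$ and tends to zero. Hence $q=\Re Q+o(1)$ in $L^2$, for a holomorphic quadratic differential $Q$ on $B_n$.

Applying the same decomposition on each fibre gives $\mu=\Re\nu+o(1)$, where $\nu$ is a section of $\mathcal Q$ over $B_n$. The coefficients of $\nu$ are fibre integrals of $\mu$ against local frames of $\mathcal Q\to B$. Differentiating them gives
\[
\|\nabla\nu\|\le C\|\nabla^{\hor}\mu\|+C(\sup r_n)\|\mu\|\to0 .
\]
In summary,
\begin{equation}\label{shape}
t=\Re Q+\Re\nu+o(1)\ \text{ in }L^2,\qquad \|\nabla\nu\|\to0 .
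\end{equation}

\smallskip\noindent
{\bf Step 2: two test forms.} Write $Q=\alpha_{\theta_1}b_1+\alpha_{\theta_2}b_2$ as in Proposition~\ref{division}. By \eqref{span}, multiplication by the $\beta_\theta$ is a surjective bundle map $\bigoplus_{\theta\in I}\mathcal V_{\theta^{-1}}\to\mathcal Q$ over $B$. Using a fixed smooth right inverse, write
\[
\nu=\sum_{\theta\in I}\beta_\theta\beta'_\theta,\qquad \|\beta_\theta'\|\le C,\qquad\|\nabla\beta_\theta'\|\to0 .
\]
Define
\[
\psi_1=\sum_{j=1}^2\Re\big(b_j\wedge\overline{\beta_{\theta_j}}\big),\qquad
\psi_2=\sum_{\theta\in I}\Re\big(\alpha_\theta\wedge\overline{\beta'_\theta}\big).
\]
Here $b_j\wedge\overline{\beta_{\theta_j}}$ has values in $\mathcal L_{\theta_j^{-1}}$, and $\alpha_\theta\wedge\overline{\beta_\theta'}$ has values in $\mathcal L_\theta$. Both $\psi_l$ are twisted, anti-self-dual and bounded in $L^2$. By \eqref{almostclosed}, $\|d\psi_l\|\to0$. By Lemma~\ref{hodge}, they differ by $o(1)$ in $L^2$ from elements of $V_n$.

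The tensor $\Omega_n\circ\psi_l$ is $J_n$-invariant, so it is pointwise orthogonal to $\Re Q+\Re\nu$. It now follows from \eqref{Fn}, \eqref{contra} and \eqref{shape} that
\begin{equation}\label{pairing}
\ip{\Re Q+\Re\nu,\ \eta_n\circ\psi_l}_{L^2}\to0\qquad(l=1,2).
\end{equation}

\smallskip\noindent
{\bf Step 3: the pairings.} Let $a,a'$ be horizontal and $b,b'$ vertical $(1,0)$-forms. With $\ip{\cdot,\cdot}$ the pointwise Hermitian product, the definition of $\circ$ gives
\begin{equation}\label{algebra}
2\,\Re(a\wedge b)\circ\Re(a'\wedge\overline{b'})=\Re\big(\ip{b,b'}\,a\otimes a'+\ip{a,a'}\,b\otimes b'\big).
\end{equation}
Suppose that $a\wedge b$ has values in $\mathcal L_\theta$ and $a'\wedge\overline{b'}$ in $\mathcal L_\chi$. Then the two terms in the bracket have values in $\mathcal L_{\theta\chi}$ and $\mathcal L_{\theta\chi^{-1}}$ respectively. Only invariant terms contribute to \eqref{pairing}. Since $I\cap I^{-1}=\emptyset$, the invariant parts of $2\eta_n\circ\psi_1$ and $2\eta_n\circ\psi_2$ are
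\[
\Re\sum_{j=1}^2|\beta_{\theta_j}|^2\,\alpha_{\theta_j}b_j\qquad\text{and}\qquad\Re\sum_{\theta\in I}|\alpha_\theta|^2\,\beta_\theta\beta_\theta' .
\]

The function $|\beta_{\theta_j}|^2$ has integral $1$ on each fibre. So \eqref{pairing} for $l=1$ says that
\[
\int_{B_n}|\Re Q|^2\to0 .
\]

For $l=2$, define functions on $B_n$ by $e_\theta(x)=\int_{\Sigma_x}\ip{\Re\nu,\Re(\beta_\theta\beta'_\theta)}$. Then \eqref{pairing} says that $\sum_\theta\int_{B_n}|\alpha_\theta|^2e_\theta\to0$. Each $e_\theta$ is a fixed smooth quadratic form in $\nu$, so
\[
\int_{B_n}|de_\theta|\le C\|\nu\|\,\|\nabla\nu\|+C(\sup r_n)\|\nu\|^2\to0 .
\]
The function $|\alpha_\theta|^2$ is bounded and has mean $1$ on every cell. Hence \eqref{P1} gives $\int_{B_n}(|\alpha_\theta|^2-1)e_\theta\to0$, and therefore
\[
\|\Re\nu\|^2=\sum_{\theta\in I}\int_{B_n}e_\theta\to0 .
\]
By \eqref{shape} we obtain $\|t\|\to0$, which contradicts \eqref{contra}.
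\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{main}
Let $M\to B$ be any surface bundle with base and fibre of genus at least $2$, and let $\varepsilon>0$. There are a finite branched cover $\hat B\to B$ and a finite unbranched cover $\hat X$ of the pulled back bundle $\hat M\to\hat B$, such that $\hat X$ carries a symplectic solution $(g,F^+,F^-)$ of the Einstein--Maxwell equations which is not Einstein. Moreover,
\[
s_g=-4,\qquad|\Ric^g+g|<\varepsilon,\qquad|f-1|<\varepsilon .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{geometry}, \eqref{Fn} and Proposition~\ref{torelli}, Theorem~\ref{perturb} applies to $(X_n,g_n,F_n,V_n)$. It gives solutions with
\[
g=g_n+o(1),\qquad F^+=\Omega_n+\epsilon\eta_n+o(1),\qquad F^-=o(1)
\]
uniformly, and with $F^-\not\equiv0$. We have $|\Omega_n|=\sqrt2$ and $|\eta_n|\le C$. Take first $\epsilon$ small and then $n$ large. Then $F^+$ vanishes nowhere and the stated inequalities hold. Also $\Ric_0^g=F^+\circ F^-\not\equiv0$.

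Let $\hat B$ be the $G$-cover of $B_n$ defined by $\varphi_n$. It is a smooth connected surface, and a branched cover of the original base. Let $\hat X\to X_n$ be the $G$-cover defined by $\varphi_n\circ\pi_*$. It is unbranched, because it is an orbifold covering of a manifold, so the solution lifts to it. On the other hand, $\hat X$ corresponds to the subgroup $\ker\varphi\cap\ker(\varphi_n\circ\pi_*)$ of $\pi_1^{\rm orb}M_n$. It is therefore an unbranched cover of the bundle pulled back to $\hat B$. The preliminary covers in Section~\ref{s:twisted} were all unbranched, so the same is true for the original bundle.
\end{proof}

\section{Further observations}\label{s:further}

\subsection{Unbranched covers}
We use the theorem of Grigorchuk and Kurchanov \cite{GK}: any two epimorphisms from the fundamental group of a closed orientable surface onto the same free group differ by an automorphism of the surface group. The automorphism can be taken to preserve the orientation, because the standard epimorphism, which factors through a handlebody, is invariant under a reflection.

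\begin{thm}\label{free}
Suppose that the monodromy of a surface bundle $M\to B$ factors through a free group. Then a finite unbranched cover of $M$ carries a solution with all the properties stated in Theorem~\ref{main}.
\end{thm}

\begin{proof}
We may assume that the monodromy factors through an epimorphism $\pi_1B\to\Gamma$, with $\Gamma$ free. Let $\hat B$, $\hat M$ and $\hat X$ be as in Theorem~\ref{main}. The image $\Gamma'$ of $\pi_1\hat B$ has finite index in $\Gamma$. Its preimage in $\pi_1B$ defines a finite unbranched cover $B'\to B$. Both $\pi_1B'$ and $\pi_1\hat B$ map onto the free group $\Gamma'$.

Whenever a surface group maps onto $\Gamma'$, it has a subgroup of any given index $d$ which still does. Indeed, $H^1(\Gamma';\Z)$ pulls back to a proper direct summand of the first cohomology of the surface. A primitive class in a complementary summand gives an epimorphism onto $\Gamma'\times\Z/d$, and we take the preimage of $\Gamma'\times\{0\}$.

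We can thus find unbranched covers of $B'$ and of $\hat B$ which have the same genus, and whose fundamental groups both map onto $\Gamma'$. By \cite{GK} and the Dehn--Nielsen theorem, the two epimorphisms correspond under an orientation preserving diffeomorphism. A surface bundle is determined by its monodromy \cite{EE}. Hence $M$ and $\hat M$ have a common finite unbranched cover, and so do $M$ and $\hat X$. The solution on $\hat X$ lifts to it.
\end{proof}

The hypothesis holds for the double of any bundle over a compact surface with non-empty boundary. It also holds for the pull-back of any mapping torus under a map $B\to S^1$.

\subsection{Non-integrability}

\begin{cor}\label{noncomplex}
Suppose that $M$ has signature zero and infinite monodromy group. Then the manifolds given by Theorems~\ref{main} and~\ref{free} admit no complex structure. In particular, there are closed $4$-manifolds without complex structures which carry non-Einstein, conformally almost K\"ahler metrics with $J$-invariant Ricci tensor and constant scalar curvature. The conformal factor can be taken arbitrarily close to $1$.
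\end{cor}

\begin{proof}
Let $X$ be one of these manifolds. It is a finite cover of a surface bundle, so it is itself a surface bundle. Three times the signature of a surface bundle is the square of the vertical Euler class. The signature is therefore multiplied by the degree under base changes and covers, and it vanishes for $X$.

The monodromy of $X$ is infinite. Otherwise a finite cover of $X$ would be a product. Then a subgroup of $\pi_1M$ whose image has finite index in $\pi_1B$ would centralize a finite index subgroup of $\pi_1\Sigma$. Roots in $\pi_1\Sigma$ are unique, so it would centralize all of $\pi_1\Sigma$, and $M$ would have finite monodromy.

Suppose that $X$ has a complex structure. By \cite{Kap,Kot}, there is then a holomorphic submersion of $X$ onto a curve which induces the same extension of fundamental groups as the bundle projection. Such a submersion either is isotrivial, and has finite monodromy, or has non-zero signature \cite[V.14]{BHPV}. Both cases have been excluded.

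For an example, pull back the mapping torus of a mapping class of infinite order under a homotopically non-trivial map $B\to S^1$. The vertical Euler class then comes from a $3$-manifold, so the signature is zero.
\end{proof}

\subsection{What is not proved}
The covers are essential to our method, and we do not know whether a given surface bundle itself carries a solution of \eqref{EM}. Nor do we know whether the branching in Theorem~\ref{main} can be avoided for general monodromy. Finally, the construction makes $f$ close to a constant but not constant, and $F^-$ small but not zero. It therefore leaves open both the Blair--Ianus question in dimension four and the Goldberg conjecture.

\end{document}
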